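\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Orientational Order in Solid $C_{60}$ beyond the Mean--Field Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schelkacheva--Tareyeva interaction for solid $C_{60}$ is treated for rigid, continuously rotating molecules, with no mean--field approximation and no assumption about sublattices. We prove that it has exactly eight ground states, all of symmetry $Pa\bar3$, with every molecule in the pentagon orientation. We then prove that the infinite crystal has this long--range order at low positive temperature, and that the fraction of misoriented molecules is exponentially small in $1/T$. The order survives all sufficiently small symmetric corrections to the interaction.
\end{abstract}
\maketitle

Near $260$~K the molecules of solid $C_{60}$ stop rotating freely, and the space group changes from $Fm\bar3m$ to $Pa\bar3$~\cite{hein,dav}. In the ordered crystal a molecule presents either pentagons ($P$) or hexagons ($H$) to the double bonds of its neighbors, and the $P$ fraction grows on cooling. The ordering has been studied by Landau and molecular--field theories~\cite{mich,hs,heid}, by a model with discrete orientations~\cite{lap}, and numerically~\cite{num}.

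Schelkacheva and Tareyeva~\cite{st} proposed an explicit $l=6$ interaction and analyzed its mean--field equations. They assumed four sublattices related by cubic rotations, and found a first order transition to a $Pa\bar3$ branch which bifurcates at $T_b=275$~K. Numerical continuation of that branch gave $T_c=288.4$~K~\cite{ts}. The weights of $P$ and $H$ hardly change along it, so temperature dependent couplings were later introduced~\cite{stc}. These works leave open whether the interaction itself orders the crystal, and whether another structure has lower energy. We know of no proof of $Pa\bar3$ order for continuously rotating molecules.

In this Letter we settle both questions at low temperature. Four quadratic identities for the icosahedral harmonic allow us to minimize the energy exactly. An entropy inequality then controls the thermal fluctuations.

The molecules occupy the points $r\in\mathbb Z^3$ with $r_x+r_y+r_z$ even. Let $u(\omega)$ be the normalized $l=6$ icosahedral harmonic of a molecule with orientation $\omega$, taken positive at the pentagons. This unit vector in 13 dimensions determines $\omega$ up to molecular symmetry. Under the cubic group it splits as $A_1+A_2+E+T_1+2T_2$. Its components $u_m$ along the cubic harmonics $K_m$ are the usual rotator functions~\cite{mich,heid}. The $A_1$ component is $u_1$, and we group the $T_2$ components as
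\[
{\bf t}_z=(u_8,u_{11}),\qquad {\bf t}_y=(u_9,u_{12}),\qquad {\bf t}_x=(u_{10},u_{13}).
\]
Here $K_8\propto xy(33z^4-18z^2+1)$ and $K_{11}\propto{\rm Im}(x+iy)^6$. The other two pairs are their partners of type $zx$ and $yz$.

The four pentagon orientations $P_1,\dots,P_4$ have $u_1=\alpha_P$ and ${\bf t}_\nu=s_\nu(\beta_P,\gamma_P)$, with signs obeying $s_xs_ys_z=1$. For $P_1$ all signs are positive, and the setting angle is $97.76^\circ$. The hexagon orientations have the same form. The coefficients are~\cite{st}
\[
(\alpha,\beta,\gamma)_P=(-0.38866,\,0.31486,\,-0.42877),\qquad
(\alpha,\beta,\gamma)_H=(0.46588,\,0.37740,\,0.34432).
\]
Their exact values follow from (\ref{fam}) below.

A nearest--neighbor bond is perpendicular to one axis $\nu$. Let $s=\pm1$ be the product of its two nonzero components. The interaction of Ref.~\cite{st}, written for a single bond, is
\begin{equation}
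\Phi=\frac{13}{\pi}(UV'+VU'),\qquad
U=U_0u_1+s\,{\bf U}\cdot{\bf t}_\nu,\qquad
V=V_0u_1-s\,{\bf V}\cdot{\bf t}_\nu ,
\label{model}
\end{equation}
where primes refer to the second molecule and
\[
(U_0,{\bf U})=J_P(\alpha,\beta,\gamma)_P+J_H(\alpha,\beta,\gamma)_H,\qquad
(V_0,{\bf V})=(\alpha,\beta,\gamma)_P+(\alpha,\beta,\gamma)_H .
\]
We keep the original values $J_P=-300$~K and $J_H=-110$~K. The Hamiltonian $\cal H$ is the sum of (\ref{model}) over bonds, and it has the symmetry $Fm\bar3m$. Orientations are integrated with the normalized Haar measure.

One point of interpretation should be stated. Ref.~\cite{st} introduces $\omega$ as a molecular orientation but evaluates its integrals over a sphere. We retain all three Euler angles, reading $K_m(\omega)$ as $(13/4\pi)^{1/2}u_m(\omega)$. Since $\langle u_mu_n\rangle=\delta_{mn}/13$, the linearized equations of Ref.~\cite{st} are unchanged. We show at the end that the third angle is indispensable at low temperature.

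We shall prove the following three statements. A Gibbs state is called periodic if it is invariant under three independent lattice translations.

(A) {\it In every periodic box made of cubic cells, $\cal H$ has exactly eight minimizers $g_1,\dots,g_8$. They are the eight $Pa\bar3$ arrangements of $P_1,\dots,P_4$, with energy $-993.6$~K per molecule.}

(B) {\it For every small angle $\varepsilon>0$ there are $T_0,c>0$ such that, for $T<T_0$, the infinite crystal has eight mutually singular Gibbs states with space group exactly $Pa\bar3$. Moreover, in every periodic Gibbs state, almost every configuration has all but a fraction $e^{-c/T}$ of its molecules within $\varepsilon$ of a single $g_j$.}

(C) {\it Statement (B) remains true, with slightly displaced $g_j$, after adding any $Fm\bar3m$--symmetric interaction of given finite range which is sufficiently small together with its first two derivatives.}

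We begin by separating the energy into squares and one--molecule terms. For $w>0$ put
\[
\xi=\tfrac12(U/w+wV)=\xi_0u_1+s\,\bm\xi\cdot{\bf t}_\nu,\qquad
\eta=\tfrac12(U/w-wV)=\eta_0u_1+s\,\bm\eta\cdot{\bf t}_\nu ,
\]
so that $\Phi=(26/\pi)(\xi\xi'-\eta\eta')$. Each site has two bonds for each pair $(\nu,s)$. Completing the squares therefore gives, for any constant $\bar\xi$,
\begin{gather}
{\cal H}=\frac{13}{\pi}\sum_{\rm bonds}\left[(\xi+\xi'-2\bar\xi)^2+(\eta-\eta')^2\right]
-\frac{52}{\pi}\sum_r W(\omega_r),\label{sos}\\
W=\sum_\nu\left[(\bm\xi\cdot{\bf t}_\nu)^2+(\bm\eta\cdot{\bf t}_\nu)^2\right]
+3\left[(\xi_0^2+\eta_0^2)u_1^2-4\bar\xi\xi_0u_1+2\bar\xi^2\right].\label{W}
\end{gather}
We take $\bar\xi=\xi_0\alpha_P$ and fix $w$ by $\bm\eta\cdot(\beta_P,\gamma_P)=0$. Then $w=17.9314$ and
\[
\xi_0=2.51456,\quad \bm\xi=(-9.99799,\,3.28786),\qquad
\eta_0=1.13010,\quad \bm\eta=(2.41513,\,1.77348).
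\]
For two molecules in $P$ orientations, both squares now vanish precisely when their signs $s_\nu$ are opposite. The main task is to show that the $P_i$ are the only global maxima of $W$.

Define scalars $\kappa,\chi,m$ and three--vectors ${\bf p},{\bf q}$ by
\begin{equation}
\begin{gathered}
u_1=\frac{\sqrt{22}}{120}(7\kappa-15),\qquad
\chi=\frac{450}{77}|u_E|^2,\qquad m={\bf p}\cdot{\bf q},\\
{\bf t}_\nu=\Big(\frac{\sqrt{770}}{80}(p_\nu+q_\nu),\;-\frac{\sqrt{14}}{240}(45p_\nu+13q_\nu)\Big).
\end{gathered}
\label{var}
\end{equation}
We claim that every orientation satisfies
\begin{gather}
|{\bf p}|^2=\kappa-\chi,\qquad |{\bf q}|^2=\kappa^2-\chi,\label{i1}\\
\tfrac{1440}{7}|u_{A_2}|^2=135-126\kappa-9\kappa^2-64m+80\chi,\label{i2}\\
\tfrac{3600}{77}|u_{T_1}|^2=15\kappa-9\kappa^2-10m+10\chi.\label{i3}
\end{gather}

Every term here is a cubic--invariant polynomial in $u$ of degree at most two. As a function on the rotation group, such a polynomial contains only even angular momenta $L\le12$. Among these only $L=0,6,10,12$ have an icosahedral invariant, one each, and they have $1,1,1,2$ cubic invariants. Hence these functions form a space of dimension at most five. It will suffice to test the identities on one family of orientations and at one further point.

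Let $C_n,S_n$ be the normalized real $l=6$ harmonics with azimuthal factors $\cos n\phi,\sin n\phi$. Take the polar axis along $[111]$ and measure $\phi$ from a mirror plane. Every orientation with a threefold axis along $[111]$ is obtained by turning $P_1$ about this axis through some angle $\psi$. With suitable signs of the basis functions,
\begin{align*}
\sqrt{243}\,u&=-\sqrt{33}\,C_0+\sqrt{154}\,(C_3\cos3\psi+S_3\sin3\psi)+\sqrt{56}\,(C_6\cos6\psi+S_6\sin6\psi),\\
\sqrt{243}\,K_1&=\sqrt{96}\,C_0-\sqrt{70}\,C_3+\sqrt{77}\,C_6,\\
\sqrt{72}\,(K_8+K_9+K_{10})&=-\sqrt{105}\,C_0-C_3+\sqrt{110}\,C_6,\\
\sqrt{648}\,(K_{11}+K_{12}+K_{13})&=-\sqrt{231}\,C_0-\sqrt{1375}\,C_3-\sqrt{338}\,C_6 .
\end{align*}
Put $v=(4\sqrt{10}\cos3\psi-5)/9$ and ${\bf n}_0=(1,1,1)/\sqrt3$. Scalar products give
\begin{equation}
\kappa=v^2,\qquad {\bf p}=v\,{\bf n}_0,\qquad {\bf q}=v^2{\bf n}_0,\qquad m=v^3,\qquad\chi=0,
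\label{fam}
\end{equation}
where $\chi=0$ because $E$ has no threefold invariant. The values $v_{P,H}=(\pm4\sqrt{10}-5)/9$ reproduce all six coefficients quoted above.

On this family the $A_2$ and $T_1$ components lie in the plane of $S_3$ and $S_6$. The standard orientation, with twofold axes along the cube edges, has only $A_1$ and $A_2$ components, so it corresponds to $v=0$. This identifies the $A_2$ direction as $\sqrt{22}\,S_3+\sqrt5\,S_6$. Projection on it and on its normal gives
\[
\tfrac{1440}{7}|u_{A_2}|^2=(15-10v-9v^2)(3+v)^2,\qquad
\tfrac{3600}{77}|u_{T_1}|^2=(15-10v-9v^2)v^2 .
\]
Thus (\ref{i1})--(\ref{i3}) hold on the family.

For the further point, write the standard orientation with polar axis $z$:
\[
u=-\frac{\sqrt{22}}8\,\frac{C_0-\sqrt7\,C_4}{\sqrt8}\pm\sqrt{\frac{21}{32}}\;\frac{\sqrt{11}\,C_2-\sqrt5\,C_6}{4}.
\]
After a turn through $45^\circ$ about $z$, the only nonzero parts are $u_1=3\sqrt{22}/32$, $|u_E|^2=77/512$ and ${\bf t}_z=\pm(\sqrt{462},\sqrt{210})/32$. Hence
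\[
\kappa=\frac{15}4,\qquad \chi=\frac{225}{256},\qquad (p_z,q_z)=\pm\frac{\sqrt{15}}{16}(-7,15),
\]
and the identities hold here too. The five functions $1,\kappa,m,\kappa^2,\chi$ reduce to $1,v^2,v^3,v^4,0$ on the family, while $\chi\ne0$ at the last point. So they form a basis of the space, and a function in it is fixed by the values we have tested. This proves (\ref{i1})--(\ref{i3}).

Substitution of (\ref{var}) and (\ref{i1}) in (\ref{W}) now yields
\begin{equation}
W=34.264\,\kappa+19.028\,\kappa^2+47.358\,m-50.832\,\chi-3.722 .
\label{W2}
\end{equation}
At $P_i$ we have $\kappa=\kappa_P=0.72233$ and $W=W_P=60.030$. Write $M(\kappa)=(135-126\kappa-9\kappa^2)/64$. The identities imply $0\le\chi\le\kappa$ and
\begin{equation}
m\le\tfrac1{10}(15\kappa-9\kappa^2)+\chi,\qquad
m\le M(\kappa)+\tfrac54\chi,\qquad
m\le\kappa^{3/2}-\chi .
\label{ineq}
\end{equation}
The third bound follows from $|{\bf q}-\sqrt\kappa\,{\bf p}|^2\ge0$ and $1+\kappa\ge2\sqrt\kappa$. All three are exact equalities at $P_i$. Combining the first with $|2{\bf p}+{\bf q}|^2\ge0$, and the second with $|9{\bf p}+4{\bf q}|^2\ge0$, we also get
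\begin{equation}
\kappa\le\tfrac{50}{13},\qquad \chi\le\tfrac1{56}(1215-486\kappa+47\kappa^2).
\label{ineq2}
\end{equation}

There are three ranges of $\kappa$ to examine.

For $0\le\kappa\le\kappa_P$, the first bound in (\ref{ineq}) gives
\[
W+3.47\chi\le105.302\,\kappa-23.595\,\kappa^2-3.722 .
\]
The right side has slope greater than $70$ and equals $W_P$ at $\kappa_P$.

For $\kappa_P\le\kappa\le2$, average the second and third bounds with weights $8/9$ and $1/9$. This gives $m\le\chi+(8M+\kappa^{3/2})/9$. The resulting upper bound on $W+3.47\chi$ is convex in $\kappa$. It equals $W_P$ at $\kappa_P$ and $55.17$ at $\kappa=2$.

For $\kappa\ge2$, the second bound gives
\[
W\le96.175-58.972\,\kappa+12.368\,\kappa^2+8.366\,\chi .
\]
On $[2,3]$ we insert $\chi\le\kappa$ and obtain a convex function with end values $44.44$ and $55.67$. On $[3,50/13]$ we insert (\ref{ineq2}) and obtain a convex function with end values $57.46$ and $58.45$.

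The equalities at $\kappa_P$ are exact, and the other comparisons with $W_P$ have margins above $1.5$, so the rounding is harmless. From now on $c,C$ denote positive constants. The three cases and (\ref{W2}) show that
\begin{equation}
|\kappa-\kappa_P|+\chi+|m-v_P^3|\le C\,(W_P-W).
\label{stab}
\end{equation}

Suppose that $W=W_P$. By (\ref{stab}) and the identities, $u_E=u_{A_2}=u_{T_1}=0$, ${\bf p}=v_P{\bf n}$ and ${\bf q}=v_P^2{\bf n}$ for some unit vector $\bf n$. The rotation generators $L_\nu$ then satisfy
\[
|L_\nu u|^2=14\alpha_P^2+k_\parallel n_\nu^2+k_\perp(1-n_\nu^2).
\]
Here $k_\parallel=3(4\beta_P^2+36\gamma_P^2)=21.04$, and $k_\parallel+2k_\perp=42(1-\alpha_P^2)$ gives $k_\perp=7.31$. Icosahedral symmetry makes the left side independent of $\nu$, so $n_\nu^2=1/3$. After a half--turn about a cube axis, if needed, ${\bf n}=\pm{\bf n}_0$. The molecule then has a threefold axis along $[111]$, and (\ref{fam}) forces it to be $P_1$. Thus the $P_i$ are the only maxima.

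These maxima are nondegenerate. The vectors $L_\nu K_1$ span $T_1$, so $|\nabla u_1|^2=14|u_{T_1}|^2$. By (\ref{i3}) and (\ref{stab}) this is at most $C(W_P-W)$. The Hessian of $u_1$ at $P_1$ has trace $-42\alpha_P=16.32$, and its eigenvalue along $[111]$ is $-5.88$ by (\ref{fam}). By threefold symmetry the other two eigenvalues both equal $11.10$. Hence $|\nabla u_1|$ grows linearly away from each $P_i$, and compactness gives
\begin{equation}
W_P-W(\omega)\ge c\,\min_i{\rm dist}(\omega,P_i)^2 .
\label{well}
\end{equation}

It remains to make the squares in (\ref{sos}) vanish. Each $s_\nu$ must alternate along the bonds perpendicular to the axis $\nu$. This means that
\[
s_x=(-1)^{r_y}a_1(r_x),\qquad s_y=(-1)^{r_z}a_2(r_y),\qquad s_z=(-1)^{r_x}a_3(r_z),
\]
with one free sign for each lattice plane. The condition $s_xs_ys_z=1$ becomes $a_1(r_x)a_2(r_y)a_3(r_z)=1$ at every site. It follows that each $a_i$ has period two, that $a_1(0)a_2(0)a_3(0)=1$, and that the three functions are either all constant or all alternating. There are exactly eight solutions. The same argument applies in any finite cube of cells.

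The fcc translations and a diagonal mirror permute these solutions transitively. The solution $a_i=1$ is fixed by the simple cubic translations, by inversion, by the threefold rotation about $[111]$, and by the screw $r\mapsto(-r_x,1-r_y,1+r_z)$. These generate $Pa\bar3$, which has index eight in $Fm\bar3m$ and is therefore the whole stabilizer. The energy per molecule is $-52W_P/\pi$. This proves (A).

We turn to positive temperature and write $\lambda=1/T$. The standard tool here is Pirogov--Sinai theory, which was extended to continuous spins by cluster expansions in Ref.~\cite{dz}. We give instead a direct argument. It uses Shearer's entropy inequality~\cite{shear}, applied in a different way to ordering in high dimensions in Ref.~\cite{ps}. It also uses continuity in temperature, in the spirit of forbidden--gap arguments~\cite{bk}.

Group the molecules into cubic cells $x\in\mathbb Z^3$. Let $\omega_x$ now stand for the four orientations in a cell, with the product angular distance $d$. Each $g_j$ is a constant configuration of these variables. Distances between cells are taken in the maximum norm, and $B_x$ is the cube of fixed radius $R\ge1$ about $x$.

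Subtract the ground state energy from (\ref{sos}), so that every bond term and site term is nonnegative. Share each term equally among the cubes $B_x$ that contain it. Then ${\cal H}=\sum_xh_x$, where $h_x$ is smooth and vanishes only when $B_x$ is in a ground state (compare Ref.~\cite{hsl}). By (\ref{well}) and compactness,
\begin{equation}
c_1\min_j\sum_{y\in B_x}d(\omega_y,g_j)^2\le h_x\le c_2\min_j\sum_{y\in B_x}d(\omega_y,g_j)^2 .
\label{pei}
\end{equation}
The proof of (B) uses only (\ref{pei}) and the symmetry among the $g_j$.

Consider a torus of $N^3$ cells with $N$ large. Let $\mu$ be its Gibbs measure and $Z=e^{N^3F}$ its partition function. The constants below do not depend on $N$. Restricting each cell to $d(\omega_x,g_1)\le\lambda^{-1/2}$ bounds $Z$ from below. Together with the positivity of relative entropy, this gives for large $\lambda$
\begin{equation}
0\le\lambda\langle h_x\rangle\le-F\le C\ln\lambda .
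\label{apr}
\end{equation}
We measure the lack of long--range order by
\[
\varphi(\lambda)=\Big\langle\min_j\,N^{-3}\sum_xd(\omega_x,g_j)^2\Big\rangle .
\]

The first step is to bound partition functions in regions of arbitrary shape in terms of $\varphi$. For a set $A$ of cells, let $\partial A$ consist of its cells within distance $2R$ of the complement $A^c$. With $b=c_2(2R+1)^3$, put
\[
{\cal H}_j(A)=\sum_{x:\,B_x\subset A}h_x+b\sum_{x\in\partial A}d(\omega_x,g_j)^2,\qquad
Z_j(A)=\int e^{-\lambda{\cal H}_j(A)}\,d\omega_A .
\]
Let $\tilde\mu$ be $\mu$ conditioned on $j$ being the minimizing index in $\varphi$, with ties broken uniformly at random. By symmetry this event has probability $1/8$. The measure $\tilde\mu$ is invariant under cell translations, and $\tilde\mu[d(\omega_x,g_j)^2]=\varphi$. Let $S\ge0$ denote entropy relative to the product Haar measure. Since $\tilde\mu\le8\mu$,
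\[
S(\tilde\mu)+\lambda\tilde\mu[{\cal H}]\le-\ln Z+\ln8 .
\]

Shearer's inequality for the marginal $\tilde\mu_A$ reads $N^3S(\tilde\mu_A)\le|A|\,S(\tilde\mu)$. To check it, order the cells and expand the relative entropy of each translate of $A$ by the chain rule. Each term can only increase when it is conditioned on all earlier cells, and each cell belongs to $|A|$ translates.

Using $\tilde\mu_A$ as a trial measure in the Gibbs variational principle, and $h_x\ge0$, we obtain
\[
\ln Z_j(A)\ge F|A|-\ln8-\lambda b\varphi\,|\partial A| .
\]
On the other hand, (\ref{pei}) implies ${\cal H}\le{\cal H}_j(A)+{\cal H}_j(A^c)$, so that $Z\ge Z_j(A)Z_j(A^c)$. The lower bound for $A^c$ thus becomes an upper bound for $A$:
\begin{equation}
\ln Z_j(A)\le F|A|+\ln8+\lambda b\varphi\,|\partial(A^c)| .
\label{key}
\end{equation}

The second step is to construct contours. Give each cell the label $\sigma_x\in\{1,\dots,8\}$ of the nearest $g_j$, and take $\varepsilon$ smaller than half the least distance between the $g_j$. Call $x$ a {\it defect} if $d(\omega_x,g_{\sigma_x})\ge\varepsilon$ or if a face--adjacent cell has another label. By (\ref{pei}), $h_x\ge c_1\varepsilon^2$ at a defect, and $h_x\ge c_1d(\omega_x,g_{\sigma_x})^2$ everywhere.

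Link cells at distance at most $2R$, and call the linked components of the defect set {\it clusters}. For $0\le\ell\le N/2$, let $D_\ell$ be the union of the clusters that do not fit in a cube of side $\ell$. Each of them has at least $1+\ell/2R$ cells.

A cluster $\zeta$ that does fit in such a cube can be erased from the labels as follows. Keep only the jumps of the integer function $\sigma$ between adjacent cells of $\zeta$. They sum to zero around every plaquette, because a plaquette meets at most one cluster. They also sum to zero along straight loops around the torus that avoid the cube. Hence they are the jumps of a function $\sigma^\zeta$, which we normalize to vanish outside the cube.

Suppose that $D_\ell$ is not empty. We enlarge it until its surroundings carry little energy. Write $\Gamma^+$ for the $2R$--neighborhood of a set $\Gamma$. Start from $\Gamma_0=D_\ell$, and let $\Gamma_{n+1}$ be $\Gamma_n^+$ together with all clusters within distance $2R$ of $\Gamma_n^+$. Put $E_n=\sum_{x\in\Gamma_n}h_x$ and $\theta=c_1/2b$. Stop at the first $n$ for which $E_{n+1}\le(1+\theta)E_n$, and set $\Gamma=\Gamma_n$, $E=E_n$. Then $\Gamma^+\setminus\Gamma$ contains no defects, and
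\begin{equation}
b\sum_{x\in\Gamma^+\setminus\Gamma}d(\omega_x,g_{\sigma_x})^2\le E/2 .
\label{shell}
\end{equation}
Every cell of $\Gamma$ is within $2Rk$ of a defect in $\Gamma_{n-k}$ for some $k\le n$. Since $E_{n-k}\le(1+\theta)^{-k}E$,
\begin{equation}
|\Gamma|\le\frac{E}{c_1\varepsilon^2}\sum_{k\ge0}\frac{(4Rk+1)^3}{(1+\theta)^{k}}\equiv\frac E\rho ,
\label{vol}
\end{equation}
which defines a constant $\rho>0$.

Now erase all clusters outside $\Gamma$ by putting $\sigma'=\sigma-\sum_{\zeta\not\subset\Gamma}\sigma^\zeta$. Each such $\sigma^\zeta$ is constant on the $2R$--neighborhood of a linked component of $\Gamma$. That component contains a cluster of $D_\ell$, so it does not fit in the cube of $\zeta$, and the constant is zero. Thus $\sigma'=\sigma$ on $\Gamma^+$, and $\sigma'$ jumps only between cells of $\Gamma$. In particular, $\sigma'$ takes values in $\{1,\dots,8\}$ and is determined by its values on $\Gamma$.

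Let $A_j=\{x\notin\Gamma:\sigma'_x=j\}$. A path leaving $A_j$ must enter $\Gamma$, so $\partial A_j\subset\Gamma^+\setminus\Gamma$ and $\sigma=j$ on $\partial A_j$. With (\ref{shell}) and (\ref{vol}) we find
\[
{\cal H}\ge\frac\rho2|\Gamma|+\sum_j{\cal H}_j(A_j),\qquad
\sum_j|\partial(A_j^c)|\le(4R+1)^6|\Gamma| .
\]
We integrate at fixed $\Gamma$ and $\sigma'$, apply (\ref{key}) to each $A_j$, and sum over the at most $8^{|\Gamma|}$ choices of $\sigma'$. The probability that the construction produces a given $\Gamma$ is then at most
\begin{equation}
8^{|\Gamma|+8}\exp\Big\{-|\Gamma|\Big[\frac{\lambda\rho}2+F-\lambda b\varphi(4R+1)^6\Big]\Big\}.
\label{cont}
\end{equation}

The third step shows that a small $\varphi$ must be smaller still. Assume that $\varphi\le\varphi_0\equiv\rho/[8b(4R+1)^6]$ and that $\lambda$ is large. By (\ref{apr}), the bound (\ref{cont}) is at most $e^{-\lambda\rho|\Gamma|/4}$. At most $C^k$ linked sets of $k$ cells contain a given cell, and each component of $\Gamma$ has at least $1+\ell/2R$ cells. Since $|D_\ell|\le|\Gamma|$, summation over all collections of components gives
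\begin{equation}
\big\langle e^{|D_\ell|}\big\rangle\le\exp\big[N^3e^{-c\lambda(\ell+1)}\big].
\label{mom}
\end{equation}
By Jensen's inequality and translation invariance, $\mu(x\in D_\ell)\le e^{-c\lambda(\ell+1)}$.

Call $x$ {\it covered} if, for some $\ell$, a cell of $D_\ell$ lies within distance $\ell$ of $x$. This has probability at most
\begin{equation}
\delta=\sum_{\ell\ge0}(2\ell+1)^3e^{-c\lambda(\ell+1)} .
\label{delta}
\end{equation}
If $x$ is not covered, then $D_{\lfloor N/2\rfloor}$ is empty and $x$ lies outside a smallest cube around each cluster. So $x$ is not a defect, and $\sigma_x$ equals the constant $\sigma-\sum_\zeta\sigma^\zeta$. All uncovered cells therefore share one label, and $\mu(\sigma_x\ne\sigma_y)\le2\delta$ for all $x,y$. Choosing $j=\sigma_0$ in the definition of $\varphi$, we get
\[
\varphi\le\langle h_x\rangle/c_1+C\delta .
\]
By (\ref{apr}), the right side is below $\varphi_0/2$ once $\lambda\ge\lambda_0$, with $\lambda_0$ independent of $N$.

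Consequently $\varphi(\lambda)$ takes no value in $(\varphi_0/2,\varphi_0]$ for $\lambda\ge\lambda_0$. At fixed $N$ it is continuous in $\lambda$, and it tends to zero as $\lambda\to\infty$ because the $g_j$ are the only minimizers. Hence $\varphi\le\varphi_0/2$ for all $\lambda\ge\lambda_0$, and (\ref{mom}) holds there with no assumption on $\varphi$.

We now pass to the infinite crystal, using standard properties of Gibbs states~\cite{geo}. The marginal of any Gibbs state on a cube of side $N$ has density at most $e^{C\lambda N^2}$ with respect to the torus measure. Membership of $x$ in $D_\ell$ is decided within distance $\ell+2R+1$ of $x$. So (\ref{mom}) and Jensen's inequality, with $N\to\infty$, bound the mean density of $D_\ell$ by $e^{-c\lambda(\ell+1)}$.

In a periodic state, the Borel--Cantelli lemma then shows that all clusters are finite and that $\sum_\zeta\sigma^\zeta$ is locally finite. Again all uncovered cells share one label. The ergodic components of the state are Gibbs states too, and in each of them the density of covered cells is almost surely at most $\delta$. After decreasing $c$, this is the second part of (B).

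For the first part, take a weak limit of the torus measures. It is a Gibbs state invariant under $Fm\bar3m$. Let ${\cal E}_j$ be the event that the molecules within $\varepsilon$ of $g_j$ have lower density greater than $7/8$. These are tail events, and the space group permutes them as it does the $g_j$. For small $\varepsilon$ they are disjoint, since two ground states differ on at least a quarter of the sites. Their union has probability one, so each has probability $1/8$. Conditioning a Gibbs state on a tail event gives a Gibbs state. We thus obtain eight mutually singular states with the same stabilizers as the $g_j$, which completes (B).

To prove (C), take $R$ at least as large as the range of the added interaction and include this interaction in $h_x$. The energy per cell of constant configurations has a unique local minimum $g_j'$ near each $g_j$. By uniqueness, the space group permutes the $g'_j$ as it did the $g_j$, so they have a common energy $E_0$.

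At each $g'_j$, the partial differentials of $h_x$ with respect to the cells $x+a\in B_x$ are small, and their sum over $a$ is zero. Choose one--cell functions $f_a$ with these differentials, each linear in a chart about $g_j'$ and multiplied by a fixed cutoff. They are small with two derivatives, and $\sum_af_a=0$. Replacing $h_x$ by
\[
h_x-E_0-\sum_af_a(\omega_{x+a})
\]
changes $\cal H$ only by a constant. The new function vanishes with its gradient at every $g_j'$, and it is close to the unperturbed $h_x$ with two derivatives. It therefore satisfies (\ref{pei}), and the proof of (B) applies. Thus weak $l=10,12$ multipoles, a weak crystal field, weak further--neighbor forces and small changes of $J_P,J_H$ all preserve the order.

Let us finally compare with the mean--field treatment. Its conclusions about $T_b$ and the order of the transition also hold without the sublattice assumption. Give every site of a periodic box its own distribution, with mean vector $\bar u_r$. Since $\Phi$ is bilinear, (\ref{sos}) applies to these vectors. This time choose $\bar\xi=0$ and $w^2=|{\bf U}|/|{\bf V}|$. Then $\bm\xi\perp\bm\eta$ and
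\[
|\bm\xi|^2=\Lambda=107.90,\qquad|\bm\eta|^2=6.11,\qquad3(\xi_0^2+\eta_0^2)=29.4 .
\]
So the energy is at least $-(52\Lambda/\pi)\sum_r|\bar u_r|^2$. Equality holds for the $Pa\bar3$ mode $\bar u_r=e_r$, whose only components are ${\bf t}_\nu=s_\nu(r)\bm\xi$. The least entropy cost of a small $\bar u_r$ is $\frac{13}2|\bar u_r|^2+O(|\bar u_r|^3)$. The disordered solution is therefore stable against all wave vectors exactly down to $8\Lambda/\pi=274.8~{\rm K}=T_b$.

At $T_b$ the trial densities $1+\tau\,e_r\cdot u$ have free energy $-T_b\tau^3\langle(e_r\cdot u)^3\rangle/6+O(\tau^4)$ per site. The invariant trilinear form for $l=6$ is unique. Hence this third moment is a positive multiple of the product of the integrals of $e_r^3$ and $u^3$ over the sphere. Both integrals are nonzero~\cite{ts,snr}. The disordered solution thus loses global stability above $T_b$, while it is still locally stable, and the mean--field order parameter jumps.

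The reduction of $\omega$ to a point of the sphere does not, however, preserve the ground state. In that reduction $u$ is a zonal harmonic, and a $Pa\bar3$ configuration must have its axis along the local threefold direction. Generate a configuration from one orientation by the half--turns that generate $g_1$. Its energy per molecule is
\[
-\frac{52}\pi\Big\{\sum_\nu\big[(\bm\xi\cdot{\bf t}_\nu)^2-(\bm\eta\cdot{\bf t}_\nu)^2\big]-3(\xi_0^2-\eta_0^2)u_1^2\Big\}.
\]
The braces equal $22.8$ for a zonal harmonic along $[111]$ and $40.4$ for one along $[110]$. So the spherical reduction has no $Pa\bar3$ ground state, whereas the rigid icosahedron has no other.

In summary, the interaction of Ref.~\cite{st}, with its original couplings, selects the observed $Pa\bar3$ structure among all configurations of rigid molecules, and this order withstands thermal fluctuations. The pentagon fraction obeys $1-\rho_P\le e^{-c/T}$ with no temperature dependence of the couplings. At high temperature the Gibbs state is unique by Dobrushin's criterion~\cite{geo}, and so has the symmetry $Fm\bar3m$. The short--range model therefore has a true symmetry--breaking transition. We have not obtained a useful numerical value of $T_0$, nor shown that the eight states are extremal. The temperature and order of the transition, and the $P:H$ ratio near it, remain known for this model only in the mean--field approximation.

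\end{document}
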